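\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\bX{\mathbb{X}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Exact rate in the support theorem]{The exact small ball rate in the support theorem for SPDEs with multiplicative space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve a parabolic SPDE with leading coefficient $a$ and noise term $g(u)\,dW$ on the real line or on a circle, and let $v$ be a trajectory of the associated controlled equation. We prove that
$\eps^6\log P(\sup|u-v|\le\eps)$ converges to $-\Lambda\iint g(v)^6a^{-2}$, where $\Lambda\in(0,\infty)$ is a universal constant. The function $g$ may vanish, and on a circle it may be merely continuous. The main ingredient is a small ball estimate of optimal order for stochastic convolutions with arbitrary bounded predictable integrands.
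\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix $T>0$ and a complete probability space $(\Omega,\mathcal F,P)$ with a filtration satisfying the usual conditions. The spatial domain $\bX$ is either $\bR$ or a circle, and $W$ is a cylindrical Wiener process on $L_2(\bX)$ with respect to this filtration. We write $D=\partial/\partial x$. Unless another set is indicated, the integral $\iint$ and the norms $\|\cdot\|_p$ are taken over $[0,T]\times\bX$.

We study the SPDE
\begin{equation}\label{1.1}
du=[Lu+f(u,t,x)]\,dt+g(u,t,x)\,dW,\qquad u(0)=u_0,
\end{equation}
where $L=a(t,x)D^2+b(t,x)D$, together with the controlled equation
\begin{equation}\label{1.2}
\partial_tv=Lv+f(v,t,x)+g(v,t,x)h(t,x),\qquad v(0)=u_0 .
\end{equation}
A support theorem says that $u$ stays in an arbitrarily thin tube around $v$ with positive probability. The aim of this paper is to find how large that probability is. Theorem \ref{t1} states that
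\begin{equation}\label{1.3}
\lim_{\eps\downarrow0}\eps^6\log P(\|u-v\|_\infty\le\eps)
=-\Lambda\iint\frac{g(v(t,x),t,x)^6}{a(t,x)^2}\,dx\,dt,
\end{equation}
where $\Lambda\in(0,\infty)$ does not depend on the equation. For one-dimensional diffusions the corresponding classical formula has $\eps^2$ on the left and $-(\pi^2/8)\int g(v)^2dt$ on the right.

Support theorems go back to D. Stroock and S.R.S. Varadhan \cite{SV}. V. Bally, A. Millet and M. Sanz-Sol\'e \cite{BMS} treated space-time white noise on an interval with smooth $g$. Singular equations are considered in \cite{CF,HS}. Our starting point is the paper \cite{Y} of T. Yastrzhembskiy, who described the support for $\bX=\bR$, the degenerate coefficient $g(u)=u$, and $a,b$ measurable in time. All these results are qualitative.

The closest quantitative work is that of S. Athreya, M. Joseph and C. Mueller \cite{AJM}. It concerns the heat equation on a circle with a bounded, uniformly nondegenerate, Lipschitz $g$. They show that $-\log P(\|u-v\|_\infty\le\eps)$ is of order $\eps^{-6}$ if the Lipschitz constant is small, and lies between multiples of $\eps^{-6}$ and $\eps^{-6-\delta}$ in general. H\"older seminorms are treated in \cite{FJK}. Y. Han \cite{H} considered nondegenerate H\"older continuous $g$ and obtained upper and lower bounds with different powers of $\eps$. D. Khoshnevisan, K. Kim and C. Mueller \cite{KKM} established a small ball constant for the temporal process at a single spatial point. As far as we know, the existence of the limit \eqref{1.3} is new even for constant $g$, and the order $\eps^{-6}$ was not known for general Lipschitz $g$. Theorem \ref{t2} gives this order without any regularity of $g$, and its lower bound also needs no nondegeneracy.

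Here is an outline of the argument. By Girsanov's theorem, a lower bound amounts to a cheap control that confines the solution to the tube. The difficulty is that a control acts only where the noise coefficient is nonzero, and this set is random and irregular. We split the solution into a series of fields $w_1,w_2,\dots$. Each field accepts only as much noise as keeps it in its own tube by the maximum principle, and passes the rest to the next field. Each is also damped in proportion to the square of the noise coefficient offered to it. An $L_2$-inequality (Lemma \ref{l2}) shows that the amount passed on decays faster than any geometric progression.

To identify the constant, we cut space-time into cells with sides of order $\eps^4$ and $\eps^2$. In each cell we ask whether the additive heat equation has \emph{some} solution that stays in the tube, with no boundary conditions. These events are independent, which gives the upper bound. Anderson's inequality turns the same events into controls in the cells, and the series above absorbs the errors of gluing them together.

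Girsanov's theorem is also used for the lower bounds in \cite{AJM}. Linear damping as a control is familiar from generalized couplings, see \cite{KS}. Subadditivity is the usual source of Gaussian small ball constants, see \cite{LL}.

\section{Statement of the Main Result}\label{s2}

The letter $N$ denotes positive constants, which may change from line to line. We abbreviate $g(v(t,x),t,x)$ to $g(v)$, and similarly for $f$. The space $C_b$ of bounded continuous functions on $\bX$ carries the uniform norm.

\medskip
\textit{Assumptions.} Fix $\lambda\in(0,1]$ and $K\ge1$. The data $a,b,f,g,h,u_0$ are nonrandom and Borel.

$(A1)$ For all $t\ge0$ the function $a$ is Lipschitz in $x$, $\lambda\le a\le\lambda^{-1}$, and $|Da|+|b|\le K$.

$(A2)$ The function $f$ is $K$-Lipschitz in $u$, the function $g$ is continuous, and $f(0,\cdot,\cdot)$, $g(0,\cdot,\cdot)$ are bounded.

$(A3)$ The function $v\in C([0,T],C_b)$ solves \eqref{1.2}, $\|h\|_2+\|g(v)\|_2<\infty$, and one of the following holds:
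\begin{itemize}
\item[(a)] $g$ is $K$-Lipschitz in $u$, and $|h|\le K$;
\item[(b)] $\bX$ is a circle, and $h=0$ on $\{|g(v)|<\gamma\}$ for some $\gamma>0$.
\end{itemize}

Put $\tilde b=b-Da$, so that $L=D(aD\,\cdot)+\tilde bD$. By \cite{Ar}, the operator $\partial_t-L$ has a fundamental solution $G$ with
\begin{equation}\label{2.1}
0\le G(t,x;s,y)\le N(t-s)^{-1/2}e^{-|x-y|^2/(N(t-s))},\qquad 0<t-s\le T .
\end{equation}
It satisfies Nash's H\"older estimates in $(t,x)$ and in $(s,y)$. On a circle $G$ is obtained by periodization. If $\partial_tZ=LZ$ in $(t-r^2,t]\times(x-r,x+r)$ with $r\le1$, then
\begin{equation}\label{2.2}
|DZ(t,x)|\le Nr^{-1}\sup|Z| .
\end{equation}
This follows from Caccioppoli's inequality and the local boundedness of solutions, since $V=DZ$ satisfies $\partial_tV=D(aDV+bV)$.

All equations are understood in the mild sense. Thus $dw=(Lw+\alpha)dt+\beta\,dW$ means
$$
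w(t,x)=\int G(t,x;0,y)w(0,y)\,dy+\int_0^t\!\!\int G(t,x;s,y)\,[\alpha\,dy\,ds+\beta\,W(ds,dy)].
$$
We always take continuous versions. A solution of \eqref{1.1} is any adapted process with paths in $C([0,T],C_b)$ that satisfies the equation. We do not assume uniqueness in law, which can fail for continuous $g$ (cf. \cite{MMP}). All auxiliary stochastic equations below have zero initial data unless stated otherwise.

\begin{definition}\label{d1}
Let $\xi$ be a white noise on $Q_R=(0,R^2)\times(0,R)$, viewed as a random distribution. For $\phi\in C_0^\infty(Q_R)$ put $[\phi]=\|\partial_t\phi+D^2\phi\|_{L_1(Q_R)}$, and define
$$
p_R=P\big(\xi(\phi)\le[\phi]\ \text{ for all }\phi\in C_0^\infty(Q_R)\big),
\qquad
\Lambda=\sup_{R\ge1}\big(-R^{-3}\log p_R\big).
$$
\end{definition}

By the Hahn--Banach theorem, $p_R$ is the probability that $\partial_tY=D^2Y+\xi$ has a distributional solution in $Q_R$ with $|Y|\le1$.

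\begin{theorem}\label{t1}
We have $0<\Lambda<\infty$. If $(A1)$--$(A3)$ hold, then every solution $u$ of \eqref{1.1} satisfies \eqref{1.3}.
\end{theorem}

\begin{remark}
$(i)$ The assumptions on $a,b$ in \cite{Y} imply $(A1)$. For $g(u)=u$, the rate along every square integrable controlled trajectory is $\Lambda\iint v^6a^{-2}$, also when $v$ changes sign.

$(ii)$ Case (b) includes $h=0$, and every smooth $v$ with $v(0)=u_0$ along which $g$ does not vanish. For super-Brownian motion the rate is $\Lambda\iint v^3a^{-2}$. For the Wright--Fisher noise it is $\Lambda\iint v^3(1-v)^3a^{-2}$.

$(iii)$ If two trajectories have different rates, the ratio of their tube probabilities tends to $0$ or $\infty$. So in general there is no finite Onsager--Machlup functional for the uniform norm.

$(iv)$ We do not know the numerical value of $\Lambda$. The theorem does not concern rough centers $v$, such as typical sample paths.
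\end{remark}

The proof relies on the following result about the equation
\begin{equation}\label{2.3}
dw=(Lw+cw)\,dt+\sigma\,dW,\qquad w(0)=0.
\end{equation}

\begin{theorem}\label{t2}
Assume $(A1)$. Let $c$ and $\sigma$ be any predictable fields with $|c|\le K$ and $|\sigma|\le M$, and let $w$ solve \eqref{2.3}.

$(i)$ If $\iint\sigma^2\le S$ a.s. for a constant $S$, then for $0<\eps\le M$
$$
P(\|w\|_\infty\le\eps)\ge\exp(-NM^4S\eps^{-6}),\qquad N=N(\lambda,K,T,\bX).
$$

$(ii)$ If $|\sigma|\ge\kappa>0$ a.s. on a nonrandom nonempty open set, then
$$
\limsup_{\eps\downarrow0}\eps^6\log P(\|w\|_\infty\le\eps)<0 .
$$
\end{theorem}

\section{Auxiliary results}\label{s3}

In this section $(A1)$ holds, $B$ is a cylindrical Wiener process, and
$$
\tn{F}_\mu^2=E\iint e^{-2\mu t}F^2,\qquad \tn F=\tn F_0 .
$$
The first lemma is a form of the standard comparison principle. Its proof is in the Appendix.

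\begin{lemma}\label{l1}
Let $\rho(t)=\rho_0e^{\gamma t}$ with $\rho_0>0$. Suppose that $dw=(Lw+cw+\alpha)dt+\beta\,dB$, where $c,\alpha,\beta$ are bounded and predictable, $c\le\gamma$, and $|\alpha|+|\beta|\le N(\rho(t)-|w|)_+$. Then $|w|\le\rho(t)$ everywhere, a.s.
\end{lemma}

In the next two lemmas $c$ is predictable, $|c|\le K$, and $N=N(\lambda,K,T,\bX)$.

\begin{lemma}\label{l2}
Let $m\ge1$. Let $V,\beta$ be bounded predictable fields with $0\le V\le m$ and $\tn\beta<\infty$, and let $dw=(Lw+cw-Vw)dt+\beta\,dB$. Then
\begin{align}
\tn{V^{1/2}w}_\mu&\le Nm^{1/4}\tn\beta_\mu, &&\mu\ge0,\label{3.1}\\
\tn{w}_\mu&\le N(m/\mu)^{1/4}\tn\beta_\mu, &&\mu\ge1.\label{3.2}
\end{align}
\end{lemma}

\begin{proof}
We first prove \eqref{3.1} for $\mu=0$. By the energy inequality there is $K_0$ such that the evolution operators $U_{r,t}$ of $L-K_0$ have norm at most $e^{-(r-t)}$ on $L_2(\bX)$. Multiply $w$ and $\beta$ by $e^{-(K_0+K)t}$, and replace $V$ by $V+K-c$ and $m$ by $m+2K$. This reduces the claim to the equation
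$$
dw=((L-K_0)w-Vw)\,dt+\beta\,dB .
$$
Extend it to $t>T$ with $V=\beta=0$. In this proof $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\bX)$. Picard iteration gives $E\int_0^\infty\|w\|^2dt<\infty$. By \eqref{2.1} and the decay of $U$, we have $\|U_{r,t}\delta_x\|^2\le N(r-t)^{-1/2}$ for all $r>t$.

For almost every $r$, the process $U_{r,t}w(t)$, $t\le r$, is an $L_2(\bX)$-valued It\^o process with differential $U_{r,t}(-Vw\,dt+\beta\,dB)$. It\^o's formula for $e^{-2m(r-t)}\|U_{r,t}w(t)\|^2$ yields
\begin{align*}
E\|w(r)\|^2\le E\int_0^re^{-2m(r-t)}\big[&2m\|U_{r,t}w\|^2-2(U_{r,t}w,U_{r,t}(Vw))\\
&+N(r-t)^{-1/2}\|\beta\|^2\big]dt .
\end{align*}
Define
$$
A_t=2m\int_t^\infty e^{-2m(r-t)}U_{r,t}^*U_{r,t}\,dr,\qquad y(t)=A_tw(t).
$$
Integrating the last inequality over $r>0$ and multiplying by $m$, we get
$$
E\int_0^\infty[m(w,w-y)+(Vw,y)]\,dt\le Nm^{1/2}\tn\beta^2 .
$$
The operator $A_t$ is self-adjoint with $0\le A_t\le1$, so $(w,w-y)\ge\|w-y\|^2$. Since $0\le V\le m$, the integrand is at least
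$$
\int V\,[(w-y)^2+wy]\,dx\ge\frac34\int Vw^2dx .
$$
This proves \eqref{3.1} for $\mu=0$.

Replacing $\beta$ by $\beta I_{[0,t]}$ gives the same estimate on every $[0,t]$. On $[0,T]$ the weight $e^{-2\mu t}$ is a mixture of indicators of such intervals, so \eqref{3.1} follows for all $\mu$. Finally, apply the unweighted estimate to $e^{-\mu t}w$, whose potential is $V+\mu$. This gives $\mu^{1/2}\tn w_\mu\le N(m+\mu)^{1/4}\tn\beta_\mu$, and hence \eqref{3.2}.
\end{proof}

We now construct the confining control. Let $0<\rho\le M$ and $n\in\bN$, and let $s$ be a predictable field with $|s|\le M$ and $\tn s<\infty$. With a constant $N_0\ge1$, put
$$
\rho_i(t)=2^{-i}\rho\,e^{K(t-T)},\qquad m_i=(N_04^iM/\rho)^4 .
$$
For $i=1,\dots,n$ consider the system
\begin{equation}\label{3.3}
\begin{gathered}
dw_i=(Lw_i+cw_i+sH_i)\,dt+(s_i-s_{i+1})\,dB,\\
\theta_i=(-1)\vee(w_i/\rho_i)\wedge1,\qquad \pi_i=|\theta_1\cdots\theta_{i-1}|,\qquad s_i=\pi_is,\\
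H_i=-m_iM^{-2}\pi_i^2s\rho_i\theta_i,\qquad H=H_1+\dots+H_n ,
\end{gathered}
\end{equation}
where $\pi_1=1$ and $s_{n+1}=|\theta_n|s_n$. The fields $s_i,H_i$ are bounded Lipschitz functions of $(w_1,\dots,w_n)$, so the system has a unique solution. Also, $|H|$ is bounded by a constant multiple of $|s|$.

\begin{lemma}\label{l3}
One can choose $N_0=N_0(\lambda,K,T,\bX)$ so that the solution of $dy=(Ly+cy)dt+s\,(dB+H\,dt)$ satisfies, for all $n$ and all $\mu\ge1$,
\begin{gather*}
\tn H\le NM^2\rho^{-3}\tn s,\qquad \tn{(|y|-\rho)_+}\le N2^{-n}\tn s,\\
\tn y_\mu\le N\mu^{-1/4}(M/\rho)\tn s_\mu .
\end{gather*}
\end{lemma}

\begin{proof}
The term $sH_i$ is $w_i$ times a bounded nonpositive field, and $s_i-s_{i+1}=s_i(1-|\theta_i|)$. So Lemma \ref{l1} gives $|w_i|\le\rho_i$. Consequently $sH_i=-V_iw_i$ with $V_i=m_i(s_i/M)^2\le m_i$. By \eqref{3.1},
$$
\tn{s_iw_i}_\mu\le NMm_i^{-1/4}\tn{s_i}_\mu=NN_0^{-1}4^{-i}\rho\,\tn{s_i}_\mu,\qquad\mu\ge0 .
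$$
Since $|s_{i+1}|=|s_iw_i|/\rho_i$, a large $N_0$ gives $\tn{s_{i+1}}_\mu\le2^{-i}\tn{s_i}_\mu$. Thus
$$
\tn{s_i}_\mu\le2^{-i(i-1)/2}\tn s_\mu .
$$
Next,
$$
\tn{H_i}\le m_iM^{-2}\tn{s_iw_i}\le N64^iM^2\rho^{-3}\tn{s_i},
$$
and summation over $i$ proves the first estimate.

Adding the equations \eqref{3.3}, we see that $y=w_1+\dots+w_n+z$, where $dz=(Lz+cz)dt+s_{n+1}dB$. Hence $(|y|-\rho)_+\le|z|$. By \eqref{3.2},
$$
\tn z_\mu\le N\mu^{-1/4}\tn{s_{n+1}}_\mu,\qquad
\tn{w_i}_\mu\le N\mu^{-1/4}4^i(M/\rho)\tn{s_i}_\mu .
$$
The other two estimates follow.
\end{proof}

\begin{lemma}\label{l4}
Let $H^{(n)}$ be predictable fields with $\iint(H^{(n)})^2\in L_\infty(\Omega)$. Let $E_n$ be the expectation under
$$
dP_n=\exp\Big(\iint H^{(n)}dW-\frac12\iint(H^{(n)})^2\Big)dP .
$$
Suppose that $\frac12E_n\iint(H^{(n)})^2\le C$ for all $n$, and that $E_n\Delta\to0$ for a random variable $\Delta\ge0$. Then $P(\Delta=0)\ge e^{-C}$.
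\end{lemma}

\begin{proof}
By Girsanov's theorem (see Chapter 10 of \cite{DPZ}), $W-\int H^{(n)}dt$ is a cylindrical Wiener process under $P_n$. Hence $E_n\log(dP_n/dP)\le C$. Jensen's inequality gives $Ee^{-k\Delta}\ge\exp(-kE_n\Delta-C)$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\textit{Cells.} Let $\cO\subset(0,T)\times\bX$ be bounded and open, and let $\sigma_0$ be a nonrandom uniformly continuous function on $\cO$ with $0<\kappa\le\sigma_0\le K$. For $\delta>0$, take a fine rectangular grid. Let $\cB$ be the union of its open rectangles contained in $\cO$, and let $\bar a,\bar\sigma$ be the averages of $a,\sigma_0$ over each rectangle. We take the grid so fine that
$$
|\cO\setminus\cB|\le\delta,\qquad \|(a-\bar a)I_\cB\|_2\le\delta,\qquad|\sigma_0-\bar\sigma|\le\delta\ \text{ on }\cB .
$$
Given $R\ge1$ and $\eps>0$, put $\ell=\bar a\eps^2/\bar\sigma^2$ in each rectangle. Tile the rectangle, up to a boundary strip, by translates of $(0,R^2\ell^2/\bar a)\times(0,R\ell)$. We call these translates cells and number them by $j=1,\dots,J$. Then
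\begin{equation}\label{3.4}
\lim_{\eps\downarrow0}\eps^6R^3J=I_\delta:=\iint_\cB\bar\sigma^6\bar a^{-2},
\qquad\lim_{\delta\downarrow0}I_\delta=\iint_\cO\sigma_0^6a^{-2}.
\end{equation}
For a function $\phi$ on $Q_R$, let $\phi_j$ be its rescaled copy on the $j$-th cell, extended by zero. Let $\ell_j$ be the value of $\ell$ there. By scaling,
\begin{equation}\label{3.5}
\xi_j(\phi)=(\eps\ell_j)^{-1}\iint\phi_j\bar\sigma\,dW
\end{equation}
defines independent white noises on $Q_R$, and $\|\partial_t\phi_j+\bar aD^2\phi_j\|_1=\ell_j[\phi]$.

\begin{lemma}\label{l5}
Let $w$ solve \eqref{2.3} with predictable $c,\sigma$ bounded by $K$. Let $\Phi\subset C_0^\infty(Q_R)$ be finite and $\nu>0$. There is $N$ such that, for all small $\delta$ and all $\eps<\eps(\delta)$, the following holds outside an event of probability at most $\exp(-\eps^{-6}/(N\delta^2))$. If $\|w\|_\infty\le\eps$, then for every choice of $\phi^{(1)},\dots,\phi^{(J)}\in\Phi$ the function $\varphi=\sum_j\phi^{(j)}_j$ satisfies
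\begin{equation}\label{3.6}
\iint\varphi\sigma\,dW\le\eps\sum_j\ell_j[\phi^{(j)}]+\nu\eps^{-3}.
\end{equation}
If $|\sigma-\bar\sigma|\le2\delta$ on $\cB$, the same is true with $\bar\sigma$ in place of $\sigma$ in \eqref{3.6}. The constants do not depend on the choice of $c$ and $\sigma$.
\end{lemma}

\begin{proof}
Here $N$ is independent of $\delta$, $\eps$ and the choice of the $\phi^{(j)}$. Fix a choice and put $m=\eps^{-4}$ and $F=-\partial_t\varphi-\bar aD^2\varphi$. Then $|\varphi|+\eps^2|D\varphi|+\eps^4|F|\le N$. Define
$$
\psi(s,y)=\int_s^T\!\!\int e^{-m(t-s)}G(t,x;s,y)(F+m\varphi)(t,x)\,dx\,dt .
$$
The difference $z=\psi-\varphi$ vanishes at time $T$ and solves
$$
-\partial_sz=D(aDz-\tilde bz)-mz+D\big((a-\bar a)D\varphi-\tilde b\varphi\big).
$$
For large $m$, the energy inequality gives
$$
\|z\|_2\le Nm^{-1/2}\|(a-\bar a)D\varphi-\tilde b\varphi\|_2\le N(\delta+\eps^2).
$$
At distance more than $1$ from the spatial projection of $\cO$ we have $z=\psi$. By \eqref{2.1}, the integral of $|\psi|$ over that region tends to zero with $\eps$. Thus $\|z\|_1+\|z\|_2\le N\delta$ for $\eps<\eps(\delta)$.

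Write the drift in \eqref{2.3} as $(L-m)w+(m+c)w$, and integrate the corresponding mild form against $F+m\varphi$. The stochastic Fubini theorem yields
$$
\iint\psi\sigma\,dW=\iint w\,(F-mz-c\psi).
$$
If $\|w\|_\infty\le\eps$, the right side is at most $\eps\|F\|_1+N\delta\eps^{-3}$. So for small $\delta$, a failure of \eqref{3.6} forces
$$
\iint(\varphi\sigma-\psi\sigma)\,dW\ge\nu\eps^{-3}/2 .
$$
The quadratic variation of this integral is at most $N\delta^2$. Under the additional assumption, this remains true with $\varphi\bar\sigma$ in place of $\varphi\sigma$. The exponential martingale inequality bounds the probability by $\exp(-\eps^{-6}/(N\delta^2))$. There are at most $e^{N\eps^{-6}}$ choices, so a union bound finishes the proof for small $\delta$.
\end{proof}

A control $q$ on $Q_R$ is called \emph{elementary} if it is bounded and, for some finite partition $(t_i)$ of $[0,R^2]$, its restriction to each $(t_i,t_{i+1}]$ is a Borel function of $x$ and of the noise $\xi$ before time $t_i$.

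\begin{lemma}\label{l6}
Let $\eta\in(0,1)$ and $\chi^0\in C_0^\infty(Q_1)$. There is $N=N(\eta,\chi^0)$ with the following property. Let $R\ge1$, $p_R>0$, $\zeta>0$, and $\chi(t,x)=\chi^0(t/R^2,x/R)$. Then there is an elementary control $q$ such that the solution of
$$
\partial_tZ^q=D^2Z^q+\chi(\xi+q)\quad\text{on }[0,R^2]\times\bR
$$
satisfies
$$
\frac12E\iint_{Q_R}q^2\le-\log p_R+N,\qquad P(\sup|Z^q|\ge1+2\eta)\le\zeta .
$$
\end{lemma}

\begin{proof}
With probability $p_R$ there is $Y$ such that $|Y|\le1$ and $\partial_tY=D^2Y+\xi$ in $Q_R$. Let $p$ be the heat kernel. Computing $(\partial_t-D^2)(\chi Y)$, we find that $\chi Y=Z^0+F$ a.e., where
$$
F=p*[Y(\partial_t\chi+D^2\chi)]-2(Dp)*[YD\chi]
$$
and the convolutions are in space-time. The function $F(R^2t,Rx)$ is given by the same formula with $\chi^0$ and a rescaled $Y$. Both $p$ and $Dp$ are integrable on $(0,1)\times\bR$. Hence all the functions obtained in this way are bounded, equicontinuous and vanish at infinity, uniformly in $R$ and $Y$.

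Therefore the possible $F$ have a nonrandom $\eta$-net $F_1,\dots,F_{N}$ in the uniform norm, with $N$ independent of $R$. Anderson's inequality \cite{An} says that translating a ball centered at zero does not increase its centered Gaussian measure. It gives
$$
p_R\le\sum_{i\le N}P(\sup|Z^0+F_i|\le1+\eta)\le NP(\sup|Z^0|\le1+\eta).
$$

We use the variational formula of \cite{BD,BuD}: for a bounded Borel functional $\Psi$,
$$
-\log Ee^{-\Psi(Z^0)}=\inf_qE\Big[\frac12\iint_{Q_R}q^2+\Psi(Z^q)\Big],
$$
where $q$ runs over square integrable fields predictable in the filtration of $\xi$. Take $\Psi(Z)=k\min\{1,(\sup|Z|-1-\eta)_+/\eta\}$. The left side is at most $C=\log(N/p_R)$.

The expectation on the right is continuous in $q\in L_2(\Omega\times Q_R)$, because $p$ is square integrable on bounded time intervals. Elementary controls are dense among predictable ones, so one of them makes this expectation at most $C+1$. For this control $P(\sup|Z^q|\ge1+2\eta)\le(C+1)/k$. It remains to take $k$ large.
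\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

\textit{Proof of $(i)$.} Take $s=\sigma$ and $\rho=\eps$ in \eqref{3.3}, and substitute $dB=dW-H\,dt$. The result is a system driven by $W$ with predictable coefficients. They are still Lipschitz in $(w_1,\dots,w_n)$, since $s_i$ and $H$ are bounded and Lipschitz. Solve this system and denote the resulting control by $H^{(n)}$. The integral $\iint(H^{(n)})^2$ is bounded, because $\iint\sigma^2\le S$.

Under the measure $P_n$ of Lemma \ref{l4}, $B$ is a cylindrical Wiener process, and $w$ is the process $y$ of Lemma \ref{l3}. That lemma, applied under $P_n$, gives
$$
E_n\iint(H^{(n)})^2\le NM^4S\eps^{-6},\qquad E_n\iint(|w|-\eps)_+^2\le N4^{-n}S .
$$
Now apply Lemma \ref{l4} with $\Delta=\iint(|w|-\eps)_+^2$ and use the continuity of $w$.

\medskip
\textit{Proof of $(ii)$.} We may assume that $M\le K$. Let $\cO$ be a bounded nonempty open set on which $|\sigma|\ge\kappa$, and construct the cells with $\sigma_0\equiv1$. Fix $\phi^0\in C_0^\infty(Q_1)$ with unit $L_2$-norm and put $\phi(t,x)=\phi^0(t/R^2,x/R)$, so that $[\phi]=R[\phi^0]$.

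The martingales
$$
X_j(t)=R^{-3/2}(\eps\ell_j)^{-1}\int_0^t\!\!\int\phi_j\sigma\,dW
$$
are orthogonal, and $\langle X_j\rangle_T\ge\kappa^2$. Moreover, $d\langle X_j\rangle\le d\alpha_j$ for a nonrandom increasing function $\alpha_j$ with $\alpha_j(0)=0$ and $\alpha_j(T)=K^2$. By It\^o's formula,
$$
d\big[e^{\alpha_j/2}(1-\cos X_j)\big]\ge\tfrac12d\langle X_j\rangle+e^{\alpha_j/2}\sin X_j\,dX_j .
$$
Sum over $j$ and use $1-\cos x\le|x|$. The martingale part of the sum has quadratic variation at most $NJ$. Hence there is $\nu_0=\nu_0(\kappa,K)>0$ such that
\begin{equation}\label{4.1}
P\Big(\sum_j|X_j(T)|\le\nu_0J\Big)\le e^{-\nu_0J}.
\end{equation}

Apply Lemma \ref{l5} with $\Phi=\{\phi,-\phi\}$. Outside its exceptional event, $\|w\|_\infty\le\eps$ implies
$$
\lambda R^{3/2}\sum_j|X_j(T)|\le\lambda^{-1}R[\phi^0]J+\nu\eps^{-6}.
$$
Choose $R$ large, then $\nu$ small, and then $\delta$ small. By \eqref{3.4}, for small $\eps$ the last inequality implies the event in \eqref{4.1}. Since $J$ is of order $\eps^{-6}$, this proves $(ii)$. \qed

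\section{Proof of Theorem \ref{t1}}\label{s5}

Put $\sigma_0=g(v)$ and $I=\iint\sigma_0^6a^{-2}$. We first reduce the problem to \eqref{2.3}.

Let $\tau$ be the first time at which $\sup_x|u-v|=2\eps$. For $t\le\tau$ put $\sigma=g(u)$ and, with the convention $0/0=0$,
\begin{align*}
c&=\frac{f(u)-f(v)+(g(u)-g(v))h}{u-v},&\tilde h&=h&&\text{in case (a)},\\
c&=\frac{f(u)-f(v)}{u-v},&\tilde h&=\frac{g(v)h}{g(u)}&&\text{in case (b)}.
\end{align*}
For $t>\tau$ put $\sigma=\sigma_0$ and $c=\tilde h=0$. The solution of
$$
dw=(Lw+cw)dt+\sigma(dW-\tilde h\,dt)
$$
coincides with $u-v$ up to time $\tau$. So for $r<2\eps$ the events $\{\|w\|_\infty\le r\}$ and $\{\|u-v\|_\infty\le r\}$ are the same.

For small $\eps$ we have $|\tilde h|\le2|h|$. Let $\tilde P$ be the Girsanov measure that removes $\tilde h$. By H\"older's inequality, for every $k>1$ and every event $A$,
$$
P(A)\le N\tilde P(A)^{1/k},\qquad \tilde P(A)\le NP(A)^{1/k},
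$$
with $N$ independent of $\eps$. It therefore suffices to prove the asymptotics under $\tilde P$, and we assume from now on that $w$ solves \eqref{2.3}.

Changing the signs of $\sigma$, $\sigma_0$ and $dW$ on the nonrandom set $\{\sigma_0<0\}$, we may assume that $\sigma_0\ge0$. We enlarge $K$ so that it bounds $c,\sigma,\sigma_0$. Then $\sigma-\sigma_0\to0$ uniformly in $(\omega,t,x)$ as $\eps\to0$. If $\bX=\bR$, we have in addition
\begin{equation}\label{5.1}
|\sigma-\sigma_0|\le K\min(|w|,2\eps).
\end{equation}
We use the cells constructed in
$$
\cO=\{(t,x):0<t<T,\ |x|<1/\kappa,\ \sigma_0(t,x)>\kappa\}.
$$
We always take $\delta<\kappa/4$, and $\eps$ so small that $|\sigma-\sigma_0|\le\delta$. Then $|\sigma-\bar\sigma|\le2\delta$ on $\cB$.

\medskip
\textit{Proof of the upper bound.} We may assume that $I>0$ and $\cO\ne\emptyset$. Fix $R$ and a dense sequence $(\phi^i)$ in $C_0^\infty(Q_R)$. The sets
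$$
A_d=\{\xi:\xi(\phi^i)\le[\phi^i]+1/d,\ i\le d\}
$$
decrease to the set in Definition \ref{d1}. So their probabilities $p_{R,d}>0$ decrease to $p_R$. Fix $d$ and $\eta\in(0,1/2)$, and call the $j$-th cell bad if $\xi_j\notin A_d$.

Apply the second assertion of Lemma \ref{l5} with $\Phi=\{0,\phi^1,\dots,\phi^d\}$. In each bad cell choose a function that violates the condition of $A_d$, and in the other cells choose $0$. Outside the exceptional event, $\|w\|_\infty\le\eps$ implies
$$
d^{-1}\sum_{j\text{ bad}}\eps\ell_j\le\nu\eps^{-3}.
$$
Recall that $\ell_j\ge\lambda K^{-2}\eps^2$. By \eqref{3.4} we can choose $\nu$, independently of small $\delta$, so that this inequality allows at most $\eta J$ bad cells.

The noises $\xi_j$ are independent. With $e(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$, we obtain
$$
P(\|w\|_\infty\le\eps)\le e^{e(\eta)J}p_{R,d}^{(1-\eta)J}+\exp(-\eps^{-6}/(N\delta^2)).
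$$
Take $\eps^6\log$ of both sides and let successively $\eps\to0$, $\delta\to0$, $\eta\to0$, $\kappa\to0$ and $d\to\infty$. Since $R$ is arbitrary,
\begin{equation}\label{5.2}
\limsup_{\eps\downarrow0}\eps^6\log P(\|w\|_\infty\le\eps)\le-\Lambda I ,
\end{equation}
where so far $\Lambda=\infty$ is allowed.

Clearly $p_R<1$, so $\Lambda>0$. Comparing \eqref{5.2} with Theorem \ref{t2} $(i)$ for the additive heat equation on a circle, we get $\Lambda<\infty$. In particular, $p_R>0$ for all $R\ge1$.

\medskip
\textit{Proof of the lower bound.} Fix $\eta\in(0,1/6)$ and $\zeta\in(0,1)$. Choose $\kappa$ so that the integral of $\sigma_0^2$ outside $\cO$ is at most $\zeta$, and put $\zeta'=\zeta/(1+|\cO|)$. If $\cO$ is empty, all sums over cells below are zero.

Take $\chi^0,\tilde\chi^0\in C_0^\infty(Q_1)$ with values in $[0,1]$ such that $\iint_{Q_1}(1-\chi^0)^2\le\zeta'$ and $\tilde\chi^0=1$ near the support of $\chi^0$. For $R\ge1$, let $\chi,\tilde\chi$ be their rescalings to $Q_R$. Let $q$ be the control of Lemma \ref{l6} with $\zeta'$ in place of $\zeta$.

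In Steps 1 and 2 we construct a control $H$ from a given cylindrical Wiener process $B$. In Step 3 we arrange that $dW=dB+H\,dt$.

\textit{Step 1. The control in the cells.} Define $\xi_j$ by \eqref{3.5} with $B$ in place of $W$. Let $\hat q$ vanish outside the cells. On the $j$-th cell, let it be $\bar\sigma(\eps\ell_j)^{-1}$ times the copy of $q$ computed from $\xi_j$. This scaling preserves the $L_2$-norm, so
\begin{equation}\label{5.3}
\tfrac12\tn{\hat q}^2\le J(\Lambda R^3+N(\eta,\chi^0)).
\end{equation}

Let $\vartheta$ be an even Lipschitz function with values in $[0,1]$, equal to $1$ for $|z|\le1+3\eta$ and to $0$ for $|z|\ge1+4\eta$. Define $Z_j$ by
$$
dZ_j=LZ_j\,dt+\beta_j\,(dB+\hat q\,dt),\qquad\beta_j=\bar\sigma\chi_j\vartheta(Z_j/\eps).
$$
By Lemma \ref{l1}, $|Z_j|\le(1+4\eta)\eps$. The cells are disjoint, so $Y=\sum_j\tilde\chi_jZ_j$ obeys the same bound. With $\beta=\sum_j\beta_j$, we have
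\begin{gather*}
dY=(LY+cY+F)\,dt+\beta\,(dB+\hat q\,dt),\\
F=\sum_j\big[Z_j(\partial_t-L)\tilde\chi_j-2aD\tilde\chi_jDZ_j\big]-cY .
\end{gather*}
Off the support of $\chi_j$ we have $\partial_tZ_j=LZ_j$, and the derivatives of $\tilde\chi_j$ vanish within parabolic distance $R\ell_j/N$ of that support. Thus \eqref{2.2} gives, for small $\eps$,
\begin{equation}\label{5.4}
|F|\le NR^{-2}\eps^{-3}I_\cB ,
\end{equation}
where $N$ is independent of $R$, $\delta$ and $\eps$.

\textit{Step 2. The remaining noise.} Put $\sigma''=\sigma I_{\{|\sigma|>2\sigma_0\}}$ if $\bX=\bR$, and $\sigma''=0$ on a circle. Then $\sigma''=0$ on $\cO$. Put $\sigma'=\sigma-\beta-\sigma''$. Since $0\le\beta\le\bar\sigma$ and $\delta<\kappa/4$, we have $|\sigma'|\le|\sigma|$. We claim that, for small $\delta$ and $\eps<\eps(\delta)$,
\begin{equation}\label{5.5}
\tn{\sigma'}^2\le N(K)\zeta .
\end{equation}

The complement of $\cO$ contributes at most $4\zeta+o(1)$ as $\eps\to0$. The part of $\cO$ outside the cells has area at most $\delta+o(1)$. By Chebyshev's inequality, the cells on which the mean of $(a-\bar a)^2$ exceeds $\delta$ have total area at most $\delta$.

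Consider any other cell. In its coordinates, $L$ becomes $(a/\bar a)D^2+(\ell_jb/\bar a)D$. The leading coefficient is close to $1$ in $L_2(Q_R)$, while its derivative and the drift are $O(\eps^2)$. Lemma \ref{l7} below and the choice of $q$ apply to the equation for $Z_j$ with $\vartheta$ replaced by $1$. They show that, with probability at least $1-2\zeta'$, its solution has modulus less than $(1+3\eta)\eps$ during the time interval of the cell. On this event it coincides with $Z_j$, and so $|\sigma'|\le2\delta+K(1-\chi_j)$ on the cell. Summation over the cells proves \eqref{5.5}.

Let $H',y'$ be given by \eqref{3.3} and Lemma \ref{l3} with $s=\sigma'$, $M=K$ and $\rho=\eta\eps$. Then
\begin{equation}\label{5.6}
\tn{H'}\le N_1\eta^{-3}\zeta^{1/2}\eps^{-3},\qquad\tn{y'}\le N_1(\eta\eps)^{-1},
\end{equation}
where $N_1=N_1(\lambda,K,T,\bX)$.

It remains to treat $\sigma''$ on the line. By \eqref{5.1},
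\begin{equation}\label{5.7}
|\sigma''|\le2K\min(|w|,2\eps).
\end{equation}
Since $|\sigma|\le\sigma_0+K|w|$ and $\|\sigma_0\|_2<\infty$, iterating the second moment inequality for \eqref{2.3} gives $\iint w^2<\infty$ a.s. Let $\tau_n$ be the first time at which $\int_0^t\int(\sigma'')^2$ equals $n$, and put $s''=\sigma''I_{\{t\le\tau_n\}}$. Let $H'',y''$ be given by \eqref{3.3} and Lemma \ref{l3} with $s=s''$, $M=4K\eps$ and $\rho=\eta\eps$. In both applications of \eqref{3.3} we use $n$ equations. Finally, set
\begin{equation}\label{5.8}
H=\sigma^{-1}(\beta\hat q+F+\sigma'H'+s''H'').
\end{equation}
Where $\sigma=0$ the expression in parentheses vanishes, and there we put $H=0$.

\textit{Step 3. The change of measure.} Substitute $dB=dW-H\,dt$ into the equations for the $Z_j$ and into the two systems \eqref{3.3}. We check that the resulting finite system can be solved under $P$.

The fields $\sigma,c,s''$ are given in advance. Regard $D\tilde\chi_jDZ_j$ as additional unknowns. By \eqref{2.2}, their mild equations have bounded kernels with compact support. Truncate $F$ in \eqref{5.8} at the level \eqref{5.4}. Since $\sigma\ge\kappa/2$ on $\cB$, for a given $\hat q$ the control $H$ is then a bounded Lipschitz function of the unknowns, and the whole system is Lipschitz. Because $q$ is elementary, $[0,T]$ splits into finitely many nonrandom intervals on each of which $\hat q$ is determined by the earlier values of $B$. We solve the system on these intervals in succession.

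The resulting control $H=H^{(n)}$ has bounded $\iint H^2$. Let $P_n$ be the corresponding measure of Lemma \ref{l4}. Under $P_n$ the process $B$ is a cylindrical Wiener process, so Steps 1 and 2 apply, with constants independent of $n$. In particular, the truncation of $F$ has no effect. From now on all norms are taken under $P_n$.

\textit{Step 4. The cost.} By \eqref{5.8} and uniqueness for \eqref{2.3},
$$
w=Y+y'+y''\qquad\text{for }t\le\tau_n .
$$
By \eqref{5.6}, \eqref{5.7} and Lemma \ref{l3},
$$
\tn{s''}_\mu\le2K(\tn Y+\tn{y'}+\tn{y''}_\mu)\le N\eps^{-1}+N\mu^{-1/4}\tn{s''}_\mu ,
$$
where $N$ is independent of $\eps$, $n$ and $\mu$. The left side is finite, so a large fixed $\mu$ gives $\tn{s''}\le N\eps^{-1}$. It follows that
\begin{equation}\label{5.9}
\tn{H''}\le N\eps^{-2},\qquad P_n(\tau_n<T)\le N\eps^{-2}/n .
\end{equation}

Put
$$
\Delta=\min\Big\{1,\iint\big(|w|-(1+6\eta)\eps\big)_+^2\Big\}.
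$$
The bound $|Y|\le(1+4\eta)\eps$, Lemma \ref{l3} and \eqref{5.9} show that $E_n\Delta\to0$ as $n\to\infty$.

Next, $|\beta/\sigma|\le1+4\delta/\kappa$. Combining \eqref{3.4}, \eqref{5.3}, \eqref{5.4}, \eqref{5.6} and \eqref{5.9}, we obtain
\begin{align*}
\limsup_{\eps\downarrow0}\,\sup_n\,\eps^3\tn{H^{(n)}}
\le{}&(1+4\delta/\kappa)\big(2I_\delta(\Lambda+NR^{-3})\big)^{1/2}\\
&+NR^{-2}+N_1\eta^{-3}\zeta^{1/2},
\end{align*}
where $N$ is independent of $R$ and $\delta$. Apply Lemma \ref{l4}, and then let successively $\delta\to0$, $R\to\infty$ and $\zeta\to0$. This gives
$$
\liminf_{\eps\downarrow0}\eps^6\log P\big(\|u-v\|_\infty\le(1+6\eta)\eps\big)\ge-\Lambda I .
$$
Replace $\eps$ by $\eps/(1+6\eta)$ and let $\eta\to0$. Together with \eqref{5.2}, this proves the theorem. \qed

\section{Appendix}\label{s6}

\begin{proof}[Proof of Lemma \ref{l1}]
Let $z=\rho(t)\pm w$. Then $|\alpha|+|\beta|\le N|z|$, so
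$$
dz=(Lz+c'z+F)\,dt+\beta'z\,dB,\qquad z(0)=\rho_0,
$$
with bounded predictable $c',\beta'$ and $F=(\gamma-c)\rho\ge0$. It suffices to show that this linear equation preserves nonnegativity. By linearity and \eqref{2.1}, we may take $F$ and $z(0)$ nonnegative with compact support.

Replace $B$ by its projection on the first $n$ elements of an orthonormal basis of bounded functions. The resulting equation has a variational solution $z_n$, which is also its mild solution. It\^o's formula for $\int(z_n^-)^2dx$ and Gronwall's lemma give $z_n\ge0$; this is the maximum principle of \cite{Kr}.

By Bessel's inequality, the second moment estimates for the mild equation are uniform in $n$. The difference $z-z_n$ solves the projected equation with a free term, namely the part of the stochastic convolution of $\beta'z$ that comes from the omitted modes. The second moment of this term tends to zero pointwise and boundedly. Hence $z_n(t,x)\to z(t,x)$ in $L_2(\Omega)$, and $z\ge0$.
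\end{proof}

\begin{lemma}\label{l7}
Fix $R,\chi,q$ as in Lemma \ref{l6}. Let $L_n=a_nD^2+b_nD$ have nonrandom coefficients with $\lambda^2\le a_n\le\lambda^{-2}$, $\sup(|Da_n|+|b_n|)\to0$, and $a_n\to1$ in $L_2(Q_R)$. Let $Z_n$ solve $\partial_tZ_n=L_nZ_n+\chi(\xi+q)$ for $t\le R^2$, either on $\bR$ or on circles whose lengths tend to infinity. Then $\sup|Z_n|\to\sup|Z^q|$ in probability.
\end{lemma}

\begin{proof}
First consider the line. Let $G_n$ be the fundamental solutions and $p$ the heat kernel. The assumptions imply that $a_n\to1$ in $L_2$ on every bounded subset of $[0,R^2]\times\bR$. By the energy inequality, the solutions of $\partial_tz=L_nz$ with fixed smooth compactly supported initial data converge to the solution of the heat equation.

The kernels are equicontinuous off the diagonal by Nash's estimate, so $G_n\to p$ pointwise. By \eqref{2.1} and dominated convergence, $G_n(t,x;\cdot)$ converges in $L_2(Q_R)$. Therefore $Z_n(t,x)\to Z^q(t,x)$ in $L_2(\Omega)$.

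The same two estimates give $\alpha>0$ such that, uniformly in $n$ and for $|x-x'|\le1$,
$$
\|G_n(t,x;\cdot)-G_n(t',x';\cdot)\|_{L_2(Q_R)}\le Ne^{-|x|}(|t-t'|+|x-x'|)^\alpha .
$$
Since $Z_n(0)=0$, Kolmogorov's criterion bounds the expectation of a H\"older norm of $Z_n$ on $[0,R^2]\times[i,i+1]$ by $Ne^{-|i|}$. Thus the convergence is uniform, in probability.

On a circle, $Z_n$ is the periodization of the solution on the line. The last bound shows that, on a period centered at $0$, the additional terms tend to zero uniformly in probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} T.W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, Proc. Amer. Math. Soc. 6 (1955), 170--176.

\bibitem{Ar} D.G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

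\bibitem{AJM} S. Athreya, M. Joseph, C. Mueller, Small ball probabilities and a support theorem for the stochastic heat equation, Ann. Probab. 49 (2021), 2548--2572.

\bibitem{BMS} V. Bally, A. Millet, M. Sanz-Sol\'e, Approximation and support theorem in H\"older norm for parabolic stochastic partial differential equations, Ann. Probab. 23 (1995), 178--222.

\bibitem{BD} M. Bou\'e, P. Dupuis, A variational representation for certain functionals of Brownian motion, Ann. Probab. 26 (1998), 1641--1659.

\bibitem{BuD} A. Budhiraja, P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, Probab. Math. Statist. 20 (2000), 39--61.

\bibitem{CF} K. Chouk, P.K. Friz, Support theorem for a singular semilinear stochastic partial differential equation, arXiv:1409.4250.

\bibitem{DPZ} G. Da Prato, J. Zabczyk, Stochastic Equations in Infinite Dimensions, 2nd ed., Cambridge University Press, 2014.

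\bibitem{FJK} M. Foondun, M. Joseph, K. Kim, Small ball probability estimates for the H\"older semi-norm of the stochastic heat equation, Probab. Theory Related Fields 185 (2023).

\bibitem{HS} M. Hairer, P. Sch\"onbauer, The support of singular stochastic PDEs, arXiv:1909.05526.

\bibitem{H} Y. Han, A support theorem for parabolic stochastic PDEs with nondegenerate H\"older diffusion coefficients, arXiv:2302.00502.

\bibitem{KKM} D. Khoshnevisan, K. Kim, C. Mueller, Small-ball constants, and exceptional flat points of SPDEs, Electron. J. Probab. 29 (2024).

\bibitem{Kr} N.V. Krylov, Maximum principle for SPDEs and its applications, in: Stochastic Differential Equations: Theory and Applications, World Scientific, 2007, 311--338.

\bibitem{KS} A. Kulik, M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, Ann. Probab. 48 (2020).

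\bibitem{LL} W.V. Li, W. Linde, Existence of small ball constants for fractional Brownian motions, C. R. Acad. Sci. Paris S\'er. I 326 (1998), 1329--1334.

\bibitem{MMP} C. Mueller, L. Mytnik, E. Perkins, Nonuniqueness for a parabolic SPDE with $\frac34-\eps$-H\"older diffusion coefficients, arXiv:1201.2767.

\bibitem{SV} D.W. Stroock, S.R.S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. III, 1972, 333--359.

\bibitem{Y} T. Yastrzhembskiy, Support theorem for an SPDE with multiplicative noise driven by a cylindrical Wiener process on the real line, arXiv:1809.05965.

\end{thebibliography}

\end{document}
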